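\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PA}{\mathbf{PA}_2}
\newcommand{\PAs}{\mathbf{PA}_2^{\ast}}
\newcommand{\CA}{\mathbf{CA}}
\newcommand{\CAS}[1]{\mathbf{CA}(\mathbf{\Sigma}^1_{#1})}
\newcommand{\rL}{\mathbf{L}}
\newcommand{\pw}{\mathcal{P}(\omega)}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Part}[1]{\medskip\noindent\textbf{Part #1:}}

\begin{document}

\title{A short proof that parameter-free and $\mathbf{\Sigma}^1_2$
Comprehension do not imply full Comprehension}
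\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Lyubetsky used generalized Sacks iterations to obtain an
$\omega$-model of parameter-free Comprehension and $\CAS2$ that violates
full Comprehension. We give a short proof of their theorem: enumerate the
constructible subsets of $\omega$ generically, close the enumeration under
$\Sigma^1_2$ definitions, and diagonalize. The argument works at every
projective level $n\ge2$. A second short argument gives a model in a
cardinal-preserving extension.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The question of how much an axiom schema owes to its parameters was raised
for second order arithmetic $\PA$ by Kreisel \cite[\S\,III]{Kr}. For the
choice schemata it was answered by Guzicki \cite{Guz}: parameters add
nothing to dependent choice, while a Levy collapse shows that they do
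strengthen countable choice.

The Comprehension schema $\CA$ was treated by Kanovei and Lyubetsky
\cite{KL}. Write $\PAs$ for second order arithmetic in which Comprehension
is assumed only for formulas without parameters. They first showed that
$\PAs$ does not even prove the existence of complements. Their main theorem
says that $\CA$ remains unprovable after we add $\CAS2$, that is,
Comprehension for $\Sigma^1_2$ formulas with parameters.

\begin{theorem}[Kanovei and Lyubetsky \cite{KL}]\label{t1}
Some generic extension $\rL[G]$ of the constructible universe $\rL$
contains a set $M$, with $\pw\cap\rL\subseteq M\subseteq\pw$, such that
$\ang{\omega,M}$ satisfies $\PAs+\CAS2$ and does not satisfy $\PA$.

Hence $\PAs+\CAS2$ does not prove $\CA$.
\end{theorem}

The proof in \cite{KL} iterates Sacks forcing along an uncountable partial
order, analyses the degrees of constructibility in the extension, and codes
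a real by the branching pattern of these degrees. Later proofs, which give
sharper results, also rest on perfect-set forcing. Gitman \cite{Git} used a
tree iteration of Jensen's forcing to make $\CAS3$ fail. Kanovei and
Lyubetsky \cite{KL2} used generalized Jensen iterations to separate $\CAS n$
from $\CAS{n+1}$ for each $n\ge2$, with cardinals preserved and with
parameter-free countable choice true in the model.

The purpose of this note is to prove Theorem~\ref{t1} with no iteration and
no coding. We add, by finite conditions, a real $r$ that lists all
constructible subsets of $\omega$, and let $M$ be the closure of $\{r\}$
under $\Sigma^1_2$ definitions. Permuting finitely many entries of the list
does not change $M$. So a set defined in $M$ \emph{without} parameters is
constructible, and therefore is on the list. On the other hand, \emph{with}
the parameter $r$ the model can define an enumeration of all its own sets,
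and then Cantor's diagonal argument refutes $\CA$. Apart from the forcing
theorem, the only tools are a universal $\Sigma^1_2$ formula and the
classical basis theorem.

This proof is complete at the end of Section~\ref{collapse}.
Sections~\ref{levels} and~\ref{ccc} are supplements, which give short proofs
of two refinements. Both statements are contained in \cite{KL2} (see also
\cite{Git}); only the proofs are new.

\begin{theorem}\label{t2}
For any $n\ge2$, the set $M$ in Theorem~\ref{t1} can be chosen so that
$\CAS n$ holds and $\CAS{n+1}$ fails in $\ang{\omega,M}$.
\end{theorem}

The extension just described collapses $\omega_1^{\rL}$. Theorem~\ref{t1}
allows this, but the Sacks extension of \cite{KL} does preserve cardinals.
That feature can also be obtained with finite conditions.

\begin{theorem}\label{t3}
The extension in Theorem~\ref{t1} can be chosen to be ccc, hence
cardinal-preserving, with $\CAS3$ failing in $\ang{\omega,M}$.
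\end{theorem}

Several ingredients are borrowed. Lemma~\ref{perm} is the usual homogeneity
argument, in the form used in \cite{KL}. Collapsing cardinals in order to
separate a schema from its parameter-free part is Guzicki's idea \cite{Guz}.
Building $\omega$-models of fragments of $\PA$ from basis theorems is
classical; see Apt \cite{Apt} and Simpson \cite[Chapter~VII]{Sim}. What we
add is the observation that the same construction, applied to a generic
enumeration of $\pw\cap\rL$, also yields all of parameter-free
Comprehension. The sources of Section~\ref{ccc} are given there.

\section{Preliminaries}

The language of $\PA$ has number variables $e,i,j,k,l,m$ and set variables
$v,w,x,y,z$. Its axioms are Peano's axioms, Extensionality, the Induction
schema for all formulas, and the schema
\[
\CA:\qquad \exists x\,\forall k\,(k\in x\leftrightarrow\Phi(k)),
\qquad x\text{ not occurring in }\Phi .
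\]
Free variables of $\Phi$ other than $k$ are \emph{parameters}. In $\PAs$ the
schema $\CA$ is limited to formulas without parameters, and the other axioms
are unchanged. The schema $\CAS n$ is $\CA$ for $\Sigma^1_n$ formulas, with
parameters allowed.

For $\varnothing\ne M\subseteq\pw$ we shorten $\ang{\omega,M}\models\Phi$ to
$M\models\Phi$. Such a structure satisfies all the axioms except possibly
Comprehension. A formula is \emph{absolute for $M$} if, for all values of
its free variables in $\omega$ and $M$, it has the same truth value in $M$
as in $\pw$.

Fix a recursive bijection $\ang{i,k}$ from $\omega^2$ onto $\omega$. The
\emph{columns} of $x\subseteq\omega$ are the sets
$(x)_i=\{k:\ang{i,k}\in x\}$. A subset of $\omega$ is \emph{$\Sigma^1_n$ in}
a finite tuple $\vec y$ if it is defined in $\pw$ by a $\Sigma^1_n$ formula
whose set parameters are among $\vec y$. We use two textbook facts; see
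\cite[3F and 4E.5]{Mos}.

\begin{itemize}
\item[(U)] \emph{Universal formula.} There is a $\Sigma^1_2$ formula
$U(l,x)$ such that, for every $x\subseteq\omega$, the columns of
$J(x)=\{l:U(l,x)\}$ are exactly the subsets of $\omega$ that are
$\Sigma^1_2$ in $x$.

\item[(B)] \emph{The Novikov--Kond\^o--Addison basis theorem.} If a
$\Pi^1_1$ formula $\psi(x)$ with parameters $\vec y$ has a solution
$x\subseteq\omega$, then it has a solution that is $\Sigma^1_2$ (even
$\Delta^1_2$) in $\vec y$.
\end{itemize}

\begin{definition}
A nonempty set $M\subseteq\pw$ is \emph{closed} if it contains every subset
of $\omega$ that is $\Sigma^1_2$ in finitely many members of $M$.
\end{definition}

\begin{lemma}\label{abs}
If $M$ is closed, then all $\Sigma^1_2$ and $\Pi^1_2$ formulas are absolute
for $M$, and $M\models\CAS2$.
\end{lemma}

\begin{proof}
Arithmetical formulas are absolute. Suppose that $j<2$ and that all
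$\Pi^1_j$ formulas are absolute. Let $\psi(x)$ be one of them, with
parameters in $M$. If $\psi$ has a solution, then it has one in $M$ by (B).
So $\exists x\,\psi$ and its negation are absolute, which proves the first
claim by induction. Consequently a $\Sigma^1_2$ formula with parameters in
$M$ defines the same set in $M$ as in $\pw$, and this set belongs to
$M$.\footnote{So does its complement; thus $\Pi^1_2$ Comprehension holds in
$M$ too.}
\end{proof}

\section{Forcing and permutations}

We force over $\rL$, with the customary conventions on generic sets; see
\cite[Chapter~14]{Jech}. Given a nonempty partial order $S\in\rL$, let
$\bP(S)$ be the set of finite partial functions from $\omega$ to $S$. We put
$p\le q$ ($p$ is stronger) if $\dom q\subseteq\dom p$ and $p(i)\le q(i)$ for
all $i\in\dom q$.

Let $\Perm$ be the group of permutations of $\omega$ that move only finitely
many numbers. Each $\pi\in\Perm$ gives an automorphism
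$\pi p=p\circ\pi^{-1}$ of $\bP(S)$, which lies in $\rL$. So if $G$ is
generic then $\pi G$ is generic, and $\rL[\pi G]=\rL[G]$.

\begin{lemma}\label{perm}
Let $\dot M\in\rL$ be a $\bP(S)$-name, and write $M[G]$ for its value.
Assume that
\[
\pw\cap\rL\subseteq M[G]=M[\pi G]\subseteq\pw
\]
for all generic $G$ and all $\pi\in\Perm$. Then $M[G]\models\PAs$ for all
generic $G$.
\end{lemma}

\begin{proof}
Let $\Phi(k)$ have no parameters. Suppose that, for some $k$, a condition
$p$ forces $\dot M\models\Phi(k)$ and a condition $q$ forces
$\dot M\models\neg\Phi(k)$. Choose $\pi\in\Perm$ so that $p$ and $\pi^{-1}q$
have disjoint domains, and take a generic $H$ containing their union. Then
$p\in H$ and $q\in\pi H$, which contradicts $M[H]=M[\pi H]$. Therefore, for
any generic $G$,
\[
\{k:M[G]\models\Phi(k)\}
=\{k:\text{some condition forces }\dot M\models\Phi(k)\}.
\]
The set on the right is in $\rL$ by the definability of forcing. Hence it is
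in $M[G]$.
\end{proof}

\begin{remark}
Take $S=2^{<\omega}$, and let $M[G]$ consist of the constructible subsets of
$\omega$ and the Cohen sets $x_i$ added at the coordinates $i<\omega$. By
genericity $\omega\setminus x_i\notin M[G]$. This is the model of $\PAs$
without complements from \cite{KL}.
\end{remark}

\section{Extension by a collapse}\label{collapse}

This section contains the proof of Theorem~\ref{t1}. Let $S=\pw\cap\rL$,
ordered by equality, and let $G$ be $\bP(S)$-generic over $\rL$. By density,
$g=\bigcup G$ maps $\omega$ onto $\pw\cap\rL$. Define
$r=r[G]\subseteq\omega$ by $(r)_i=g(i)$ for all $i$.
\textbf{Working in $\rL[G]$}, put
\[
M=M[G]=\text{the least closed set containing }r .
\]

\Part1 $\pw\cap\rL\subseteq M$ and $M\models\CAS2$.
Every constructible subset of $\omega$ is a column of $r$, so it is in $M$.
The second claim is Lemma~\ref{abs}.

\Part2 $M\models\PAs$.
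If $\pi\in\Perm$, then $r[G]$ and $r[\pi G]$ differ by a permutation of
finitely many columns, so each is recursive in the other. In the model
$\rL[G]=\rL[\pi G]$ they therefore belong to the same closed sets. Thus
$M[G]=M[\pi G]$, and Lemma~\ref{perm} applies.

\Part3 $\CA$ fails in $M$.
Let $r_0=r$ and $r_{m+1}=J(r_m)$. We claim that
\begin{equation}\label{enum}
M=\{(r_{m+1})_e:m,e<\omega\}.
\end{equation}
All $r_m$ and their columns are in $M$, because $M$ is closed. Conversely,
by (U) the right-hand side consists of the sets that are $\Sigma^1_2$ in
some $r_m$. In particular it contains $r$, and each $r_m$ is a column of
$r_{m+1}$. So any finitely many of its members are recursive in a single
$r_m$, and whatever is $\Sigma^1_2$ in them is $\Sigma^1_2$ in $r_m$. The
right-hand side is thus closed, and \eqref{enum} follows.

By \eqref{enum}, the diagonal set
\[
D=\{\ang{m,e}:\ang{m,e}\notin(r_{m+1})_e\}
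\]
does not belong to $M$. It remains to define $D$ in $M$. Let $\Psi(k,z)$ be
the following formula with parameter $r$, in which $m,e$ are determined by
$k=\ang{m,e}$:
\begin{equation}\label{psi}
(z)_0=r\ \land\
\forall i\le m\;\forall l\,
\bigl(l\in(z)_{i+1}\leftrightarrow U(l,(z)_i)\bigr)
\ \land\ k\notin((z)_{m+1})_e .
\end{equation}
The first two clauses hold exactly when $(z)_i=r_i$ for all $i\le m+1$.
Hence $\Psi(k,z)$ implies $k\in D$. Conversely, if $k\in D$ then $\Psi(k,z)$
holds for the set $z\in M$ whose columns are
$r_0,\dots,r_{m+1},\varnothing,\varnothing,\dots$. Finally, $\Psi$ is built
from $\Sigma^1_2$ formulas by connectives and number quantifiers, so it is
absolute for $M$ by Lemma~\ref{abs}. We conclude that
\[
D=\{k:M\models\exists z\,\Psi(k,z)\}.
\]
Comprehension fails in $M$ for this formula, and Theorem~\ref{t1} is
proved.\qed

\section{Higher projective levels}\label{levels}

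We turn to Theorem~\ref{t2}. Fix $n\ge2$ and stay in the same extension,
noting that $\rL[G]=\rL[r]$. Fact (U) holds for $\Sigma^1_n$ just as for
$\Sigma^1_2$. The substitute for (B) is the following standard lemma.

\begin{lemma}[Addison \cite{Add}]\label{add}
In $\rL[r]$, if a $\Pi^1_{n-1}$ formula $\psi(x)$ with parameters $\vec y$
has a solution, then it has one that is $\Sigma^1_n$ in $r,\vec y$.
\end{lemma}

\begin{proof}
By the G\"odel--Addison theorem (see \cite[Chapter~25]{Jech}), relativized
to $r$, there is in $\rL[r]$ a wellordering $\preccurlyeq$ of $\pw$, of type
$\omega_1$, such that the relation
\[
I(z,x)\iff\{(z)_i:i<\omega\}=\{y:y\preccurlyeq x\}
\]
is $\Sigma^1_2$ in $r$. The $\preccurlyeq$-least solution of $\psi$ is the
set of all $k$ such that
\[
\exists x\,\exists z\,\bigl(k\in x\land\psi(x)\land I(z,x)\land
\forall i\,((z)_i=x\lor\neg\psi((z)_i))\bigr),
\]
and this condition is $\Sigma^1_n$ in $r,\vec y$.
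\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Replace $\Sigma^1_2$ by $\Sigma^1_n$ in (U) and in the definition of a
closed set. With Lemma~\ref{add} in place of (B), the induction in
Lemma~\ref{abs} runs through all $j<n$, for any closed set containing $r$.
Section~\ref{collapse} now applies word for word. It gives a model
$M\supseteq\pw\cap\rL$ of $\PAs+\CAS n$, for which $\Sigma^1_n$ and
$\Pi^1_n$ formulas are absolute, and a set $D\notin M$. We only have to
define $D$ in $M$ by a $\Sigma^1_{n+1}$ formula.

Split the equivalence in \eqref{psi} into two implications. This shows that,
in $\pw$, the formula $\Psi(k,z)$ is equivalent to a conjunction
$\exists w\,\theta(k,z,w)\land\xi(k,z)$, where $\theta$ is $\Pi^1_{n-1}$ and
$\xi$ is $\Pi^1_n$, both with parameter $r$. Let $\chi(k,v)$ be a $\Pi^1_n$
formula equivalent in $\pw$ to $\theta(k,(v)_0,(v)_1)\land\xi(k,(v)_0)$.
Then $\chi(k,v)$ implies $k\in D$. If $k\in D$, then $\Psi(k,z)$ holds for
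some $z\in M$, and $\theta(k,z,w)$ holds for some $w\in M$ by
Lemma~\ref{add}. So $\chi(k,v)$ holds for some $v\in M$. As $\chi$ is
absolute, $\exists v\,\chi(k,v)$ defines $D$ in $M$.
\end{proof}

\section{A cardinal-preserving extension}\label{ccc}

This section, which is independent of Sections~\ref{collapse}
and~\ref{levels}, proves Theorem~\ref{t3}. The word ``closed'' again refers
to $\Sigma^1_2$. We exploit a known phenomenon: Cohen forcing adds
colourings of pairs that have no uncountable homogeneous sets, although ccc
forcing can add such sets. See Roitman \cite{Roi} and Geschke \cite{Ges} for
results of this kind, and \cite{ARS} for forcing decompositions into
homogeneous sets by finite conditions.

Let $R=2^\omega\cap\rL$. For distinct $x,y\in R$ let $\Delta(x,y)$ be the
least $k$ with $x(k)\ne y(k)$. Points of $2^\omega$, sequences of such
points, and subsets of $\omega\times2^{<\omega}$ are identified recursively
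with subsets of $\omega$.

\begin{definition}
Let $c\in2^\omega$. A set $T\subseteq\omega\times2^{<\omega}$ is a
\emph{$c$-cover} if
\begin{itemize}
\item[(i)] whenever $(j,t^\frown0)$ and $(j,t^\frown1)$ are both in $T$, we
have $c(|t|)=1$;
\item[(ii)] for each $x\in R$ there is $j$ such that $(j,x\res k)\in T$ for
all $k$.
\end{itemize}
\end{definition}

This property has the same meaning in all inner models containing $T$ and
$c$. It is $\Pi^1_2$, since $R$ is a $\Sigma^1_2$ set by G\"odel's theorem.

\begin{lemma}\label{nocover}
Let $W$ be a generic extension of $\rL$ in which $R$ is uncountable, and let
$c\in2^\omega$ be Cohen generic over $W$. Then $W[c]$ contains no $c$-cover.
\end{lemma}

\begin{proof}
Argue in $W$. Suppose that $s_0\in2^{<\omega}$ forces $\dot T$ to be a
$\dot c$-cover. For each $x\in R$ choose $s_x\supseteq s_0$ and $j_x$ so
that $s_x$ forces $\forall k\,((j_x,x\res k)\in\dot T)$. There are only
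countably many triples $(s_x,j_x,x\res|s_x|)$, so two distinct $x,y\in R$
have the same triple. By (i), $s_x$ forces $\dot c(\Delta(x,y))=1$. This is
impossible, because $\Delta(x,y)\ge|s_x|$.
\end{proof}

\textbf{In $\rL$}, let $\bQ$ consist of the pairs $(s,F)$, with
$s\in2^{<\omega}$ and $F\subseteq\omega\times R$ finite, such that
\begin{equation}\label{cond}
\text{if }(j,x),(j,y)\in F\text{ and }x\ne y,\text{ then }
\Delta(x,y)<|s|\text{ and }s(\Delta(x,y))=1 .
\end{equation}
A condition is strengthened by extending $s$ and enlarging $F$. Note that
$s$ may be extended arbitrarily, and that any pair $(j,x)$ with a new $j$
may be added to $F$.

Call $(s,\{(j,x\res|s|):(j,x)\in F\})$ the \emph{trace} of $(s,F)$. Two
conditions $(s,F)$ and $(s,F')$ with the same trace are compatible. Indeed,
let $(j,x)\in F$ and $(j,y)\in F'$, where $x\ne y$ and $\Delta(x,y)<|s|$.
There is $(j,y')\in F$ with $y'\res|s|=y\res|s|$, so
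$s(\Delta(x,y))=s(\Delta(x,y'))=1$. Hence $F\cup F'$ satisfies \eqref{cond}
once sufficiently many 1s are appended to $s$.

Let $S=\bQ\times\{0,1\}$, with $\{0,1\}$ ordered by equality. Two conditions
of $\bP(S)$ are compatible if they have the same domain and, at each
coordinate, the same trace and the same bit. There are countably many such
patterns, so $\bP(S)$ is ccc. Also $\bP(S)$ is densely embedded in the
product of $\bP(\bQ)$ and the Cohen forcing $\bP(\{0,1\})$.

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $G$ be $\bP(S)$-generic over $\rL$. It provides $\bQ$-generic filters
$H_i$, $i<\omega$, and the set $a\subseteq\omega$ of coordinates with bit
$1$. Put
\begin{align*}
c_i&=\textstyle\bigcup\{s:(s,F)\in H_i\},\\
T_i&=\{(j,x\res k):k<\omega\text{ and }(j,x)\in F
\text{ for some }(s,F)\in H_i\}.
\end{align*}
Then $T_i$ is a $c_i$-cover: (i) follows from \eqref{cond}, and (ii) from
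density. Let $\vec c=\ang{c_i}_{i<\omega}$ and, in $\rL[G]$,
\[
M=M[G]=\pw\cap\bigcup_{u\subseteq a\text{ finite}}
\rL[\vec c,\ang{T_i}_{i\in u}].
\]

\Part1 $\pw\cap\rL\subseteq M$ and $M\models\CAS2$.
The inclusion is clear. Any finitely many members of $M$ lie in one of the
displayed inner models. By Shoenfield's absoluteness theorem, that model
contains every subset of $\omega$ that is $\Sigma^1_2$ in them. So $M$ is
closed, and Lemma~\ref{abs} applies.

\Part2 $M\models\PAs$.
Passing from $G$ to $\pi G$ permutes finitely many terms of $\vec c$ and
leaves the set $\{T_i:i\in a\}$ unchanged. So $M[\pi G]=M[G]$, and
Lemma~\ref{perm} applies.

\Part3 $\CAS3$ fails in $M$.
If $i\in a$, then $M$ contains the $c_i$-cover $T_i$. Suppose that
$i\notin a$, and let $W=\rL[\ang{H_l}_{l\ne i}]$. Then $M\subseteq W[c_i]$.
By the product lemma, $H_i$ is $\bQ$-generic over $W$. Since the first
coordinate of a condition can be extended arbitrarily, $c_i$ is Cohen
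generic over $W$. By ccc, $R$ is uncountable in $W$. So $M$ contains no
$c_i$-cover, by Lemma~\ref{nocover}. In view of Lemma~\ref{abs}, we obtain
\[
a=\{i:M\models\exists T\,(T\text{ is a }c_i\text{-cover})\}.
\]
This is a $\Sigma^1_3$ definition with parameter $\vec c\in M$. But
$a\notin M$, because $a$ is Cohen generic over the model
$\rL[\ang{H_i}_{i<\omega}]$, which includes $M$.
\end{proof}

\section{Remarks and questions}

The diagonal argument of Section~\ref{collapse} needs $M$ to be countable in
$\rL[G]$. Since $\pw\cap\rL\subseteq M$, it cannot work if
$\omega_1^{\rL}$ is preserved, which is why Theorem~\ref{t3} has a separate
proof. Theorems~\ref{t2} and~\ref{t3} recover only part of the much stronger
result of \cite{KL2}, and the rest suggests two questions.

\begin{problem}
Can the forcing of Section~\ref{ccc} be adapted to give a short
cardinal-preserving proof of Theorem~\ref{t2} for $n\ge3$?
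\end{problem}

\begin{problem}
Modify Section~\ref{collapse} by iterating $J$ along all constructible
wellorderings of $\omega$, rather than finitely many times. Does the
resulting model also satisfy parameter-free countable choice?
\end{problem}

\end{document}
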